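\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist{topsep=1ex,itemsep=1ex,label=\textup{(\alph*)}}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[equation]{Definitions}
\newtheorem{rema}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand\QQ{\mathbf Q}
\newcommand\RR{\mathbf R}
\newcommand\ZZ{\mathbf Z}
\newcommand\LC{\mathfrak c}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\LK{\mathfrak k}
\newcommand\LL{\mathfrak l}
\newcommand\LM{\mathfrak m}
\newcommand\LQ{\mathfrak q}
\newcommand\LS{\mathfrak s}
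\newcommand\sA{\mathscr A}
\newcommand\sB{\mathscr B}
\newcommand\HH{\mathrm H}
\newcommand\HdR{\mathrm H_{\mathrm{dR}}^\bullet}
\newcommand\Ex{{\textstyle\bigwedge}}
\newcommand\inv{^{-1}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\id{id}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Thom{Th}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[Cohomology of a Lie group modulo an arbitrary subgroup]
{The de Rham cohomology of a Lie group\\ modulo an arbitrary subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A12, 57T15, 17B56, 58A40, 22E41}

\begin{abstract}
Let $H$ be any subgroup of a connected Lie group $G$. We show that the diffeological de Rham cohomology of $G/H$ is that of a Koszul complex, built from the forms on the nerve of $H$ that extend to its closure $K$. If $K$ has finitely many components, it is the relative Lie algebra cohomology $\HH^\bullet(\LC\oplus\LK/\LH,L)$, where $L\subset C$ are maximal compact subgroups of $K$ and $G$. This gives the common generalization, sought by Clark and Ziegler, of their theorem on dense subgroups and that of Chevalley and Eilenberg on compact groups.
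\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A subgroup $H$ of a Lie group $G$ need not be closed for $G/H$ to have a de Rham complex: the quotient diffeology provides one. Nor need it be closed to have a Lie group structure \eqref{Bourbaki}, with Lie algebra
\begin{equation}
	\label{subalgebra}
	\LH=\{Z\in\LG:\exp(\RR Z)\subset H\}.
\end{equation}
In two opposite situations, the pair $(\LG,\LH)$ is known to determine the cohomology:
\begin{align}
	\label{CE}
	\HdR(G/H)&\cong\HH^\bullet(\LG,\LH)
	&&\text{if $G$ and $H$ are compact and connected,}\\
	\label{CZ}
	\HdR(G/H)&\cong\HH^\bullet(\LG/\LH)
	&&\text{if $H$ is dense.}
\end{align}
The first is due to Chevalley and Eilenberg \cite[\S22]{CE48}. The second is due to Clark and Ziegler \cite{CZ}, who report an independent proof by H.~Kihara, and who raise the problem of extending both statements at once to arbitrary subgroups.

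This paper gives such an extension. We take $G$ connected, which costs nothing \eqref{disconnected}, and write $K$ for the closure of $H$. Then $\LH$ is a $K$-invariant ideal of $\LK$, and we put $\LQ=\LK/\LH$. Let $\sB(H)$ be the simplicial de Rham algebra of the nerve of $H$, formed using \emph{only those forms on the powers $H^{\times p}$ that extend smoothly to $K^{\times p}$}; see \eqref{nerve}. For closed $H$ it computes the real cohomology of the classifying space $BH$. In particular we may fix cocycles $c_1,\dots,c_r\in\sB(G)$ representing free homogeneous generators of the polynomial algebra $\HH^\bullet(BG;\RR)$ \eqref{Borel}.

\begin{theo}
	\label{main}
	Let $H$ be any subgroup of a connected Lie group $G$.
	\begin{enumerate}
		\item
		There is an isomorphism of graded algebras
		\[
			\HdR(G/H)\cong\HH^\bullet\bigl(\sB(H)\otimes\Ex[y_1,\dots,y_r]\bigr),
			\qquad dy_i=c_i|_H.
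		\]
		\item
		Suppose $K$ has finitely many components. Let $L$ be a maximal compact subgroup of $K$, and $C\supset L$ one of $G$. Then there is an isomorphism of graded algebras
		\[
			\HdR(G/H)\cong\HH^\bullet(\LC\oplus\LQ,L),
		\]
		the right-hand side being Lie algebra cohomology relative to the diagonal action of $L$ \eqref{relative}.
		\item
		For general $K$, let $L$ be a maximal compact subgroup of the identity component $K^\circ$, and $C\supset L$ one of $G$. Then there is a first quadrant spectral sequence
		\[
			E_2^{p,q}=\HH^p\bigl(K/K^\circ;\HH^q(\LC\oplus\LQ,L)\bigr)
			\ \Longrightarrow\ \HH^{p+q}_{\mathrm{dR}}(G/H).
		\]
	\end{enumerate}
\end{theo}

Part (a) has the shape of H.~Cartan's theorem on compact homogeneous spaces \cite{Car51}, with no hypothesis left on $H$. Part (b) reduces the question to a finite-dimensional complex, and already contains \eqref{CE} and \eqref{CZ}. As in \cite{CZ}, a prefix `D-' will refer to the Lie group topology of $H$.

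\begin{coro}
	\label{corollary}
	With $C$ as in \textup{(\ref{main}b)}, $\HdR(G/H)$ is isomorphic to
	\begin{enumerate}
		\item $\HH^\bullet(\LG/\LH)$, if $H$ is dense\textup;
		\item $\HH^\bullet(\LC,\LH)^H$, if $K$ is compact\textup; thus to $\HH^\bullet(\LG,\LH)^H$ for every subgroup of a compact~$G$\textup;
		\item $\HH^\bullet(\LC,\LC\cap\LH)$, if $H$ is D-connected\textup;
		\item the smooth group cohomology $\HH^\bullet_{\mathrm{sm}}(K;\RR)$, if $H$ is D-discrete and $G$ is contractible.
	\end{enumerate}
\end{coro}

One might have hoped for the simpler answer $\HH^\bullet(\LG,\LH)^H$, which agrees with both \eqref{CE} and \eqref{CZ}. We will see that this is correct for all subgroups of $G$ if and only if $G$ is compact \eqref{only_compact}, and that it can fail when $\LH=0$, $K$ is connected and $G/K$ is a $2$-sphere \eqref{Euclid}. Moreover, no finite-dimensional complex can serve for all $H$ \eqref{free}, so some hypothesis is needed in (\ref{main}b).

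The closest earlier work is that of Lin. Using a transverse averaging operator for Riemannian foliations, he proved $\HdR(G/H)\cong\HH^\bullet(\LG,\LH)$ under three hypotheses: $H$ is D-connected; $G/K$ is compact; and either $\LG$ is of compact type or $\LH$ is an ideal of $\LG$ \cite[Theorems 1.4, 1.5]{Lin26a}. Our (\ref{corollary}c) implies these theorems \eqref{Lin} and needs only the first hypothesis, while \eqref{main} needs none of them. In \cite{Lin26b} he identified forms on $M/H$ with basic forms for a wide class of locally free actions, extending \cite{HMS11}; he deduced \eqref{CZ} and computed an example where $H$ is neither closed nor dense.

Our tools are classical. For (\ref{main}b) we lift to $G/H$ the homotopy equivalence $C/L\to G/K$ familiar from G.~D.~Mostow's work \cite{Mos55}. This replaces $G$ by a homogeneous space of $C\times K$, where averaging handles the first factor and density the second. For (\ref{main}a) we adapt the simplicial de Rham theory of \cite{BSS76,Dup78}. The use of cochains on $H$ that are regular for the coarser topology of $K$ is in the spirit of van Est \cite{Est53} and M.~A.~Mostow \cite{Mos76}.

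After fixing vocabulary in \S\ref{vocabulary}, we describe forms on quotients by $H$ in \S\ref{forms} and resolve them on the nerve in \S\ref{resolution}. The proofs of \eqref{main} and \eqref{corollary} are completed in \S\ref{proofs}, and \S\ref{examples} has examples. The standard results we quote are stated in Appendix~\ref{known}.

\section{Diffeological and simplicial vocabulary}\label{vocabulary}

Our diffeological spaces are all quotients $\Pi:E\to X$ of manifolds. A \emph{plot} of $E$ is a smooth map from a Euclidean open set to $E$, and a plot of $X$ is a map that lifts locally to plots of $E$. A \emph{form} on $X$ assigns to each plot an ordinary form on its domain, compatibly with smooth changes of parameters. Forms make a differential graded algebra $\Omega^\bullet(X)$, with cohomology $\HdR(X)$. By Souriau's criterion \cite[6.38--39]{Igl13}, $\Pi^*$ is injective, and $\mu\in\Omega^\bullet(E)$ is in its image iff
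\begin{equation}
	\label{criterion}
	P^*\mu=Q^*\mu\quad\text{for all plots $P,Q$ of $E$ with }\Pi\circ P=\Pi\circ Q.
\end{equation}
We will regard $\Omega^\bullet(X)$ as a subalgebra of $\Omega^\bullet(E)$.

In (\ref{main}b), $L$ acts on $\LC\oplus\LQ$ by the adjoint action in each summand, and $\LL$ embeds in it by $Z\mapsto(Z,Z+\LH)$. By $\HH^\bullet(\LC\oplus\LQ,L)$ we mean the cohomology of the subcomplex
\begin{equation}
	\label{relative}
	\bigl(\Ex^\bullet((\LC\oplus\LQ)/\LL)^*\bigr)^L\subset\Ex^\bullet(\LC\oplus\LQ)^*
\end{equation}
of the Chevalley--Eilenberg complex.

\begin{defs}
	\label{nerve}
	Let $E$ be a manifold.
	\begin{enumerate}
		\item
		We write $\sA_p(E)$ for the image of the restriction map
		\[
			\Omega^\bullet(E\times K^{\times p})\to\Omega^\bullet(E\times H^{\times p}),
		\]
		and $\sA_p$ when $E$ is a point. It is a graded commutative differential algebra.
		\item
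		If $K$ acts on $E$ on the right, the \emph{face maps} are
		\[
			\partial_i(x,a_1,\dots,a_p)=
			\begin{cases}
				(xa_1,a_2,\dots,a_p)&i=0,\\
				(x,a_1,\dots,a_ia_{i+1},\dots,a_p)&0<i<p,\\
				(x,a_1,\dots,a_{p-1})&i=p.
			\end{cases}
		\]
		They induce $\partial_i^*:\sA_{p-1}(E)\to\sA_p(E)$. With $d$ and $\delta=\sum(-1)^i\partial_i^*$, the $\sA_p(E)$ make a double complex.
		\item
		Let $\nabla_p$ be the algebra of real polynomial forms on the simplex $\Delta^p$, let $\nabla_p^\circ$ be the ideal of those which pull back to zero on each proper face, and let $\epsilon_i:\Delta^{p-1}\to\Delta^p$ be the face opposite the vertex $i$. Then $\sB(H,E)$ is the graded commutative differential algebra of sequences $\omega_p\in\nabla_p\otimes\sA_p(E)$, $p\geqslant0$, such that
		\[
			(\epsilon_i^*\otimes1)\,\omega_p=(1\otimes\partial_i^*)\,\omega_{p-1}
			\qquad(p\geqslant1,\ 0\leqslant i\leqslant p).
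		\]
		(Its part of degree $k$ consists of the sequences whose terms all have total degree $k$.) We write $\sB(H)$ when $E$ is a point.
	\end{enumerate}
\end{defs}

Restriction of forms gives morphisms $\sB(G)\to\sB(H)$ and $\sB(G,G)\to\sB(H,G)$, both denoted $\omega\mapsto\omega|_H$.

\section{Differential forms on $E/H$}\label{forms}

In this section $E\to M$ is any smooth principal $K$-bundle, the case of main interest being $G\to G/K$. We write $Z_E$ for the vector field generated by $Z\in\LK$. The following description is that of \cite[\S3]{CZ} when $M$ is a point, and is proved in the same way; compare also \cite{HMS11} and \cite[Theorem 3.3]{Lin26b}.

\begin{prop}
	\label{basic}
	A form $\mu\in\Omega^\bullet(E)$ belongs to $\Omega^\bullet(E/H)$ iff it is
	\begin{enumerate}
		\item $K$-invariant, and
		\item $\LH$-horizontal\textup: $\iota(Z_E)\mu=0$ for all $Z\in\LH$.
	\end{enumerate}
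\end{prop}

\begin{proof}
	A form coming from $E/H$ is $H$-invariant, hence $K$-invariant by continuity. Given $Z\in\LH$ and a local parametrization $\varphi$ of $E$, apply \eqref{criterion} to $P(u,t)=\varphi(u)$ and $Q(u,t)=\varphi(u)\exp(tZ)$. Contracting with $\partial/\partial t$ at $t=0$ gives (b).

	Conversely let $\mu$ satisfy (a) and (b), and let $P,Q$ be as in \eqref{criterion}. As $E$ is principal, $Q=P\cdot R$ for a smooth map $R$ into $K$. Its values are in $H$, so it is smooth into $H$ \eqref{Bourbaki}. Hence for each tangent vector $v$ at $u$, the element $Z=R(u)\inv\cdot R_*v$ is in $\LH$, and
	\[
		Q_*v=(P_*v)\cdot R(u)+Z_E(Q(u)).
	\]
	When $\mu$ is evaluated on such vectors, (b) removes the second terms and (a) removes the translation by $R(u)$. So $Q^*\mu=P^*\mu$.
\end{proof}

\begin{lemm}
	\label{homotopy}
	Let $f:E'\to E$ be a smooth equivariant map of principal $K$-bundles, covering a homotopy equivalence $\bar f:M'\to M$. Then $f^*:\HdR(E/H)\to\HdR(E'/H)$ is an isomorphism.
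\end{lemm}

\begin{proof}
	Choose a smooth homotopy inverse $\bar g$ and a smooth homotopy from $\id_M$ to $\bar f\circ\bar g$. Parallel transport for a connection on $E$ lifts it to a smooth homotopy $F$ of equivariant maps $F_t:E\to E$ with $F_0=\id$. Since $f$ identifies $E'$ with $\bar f^*E$, we have $F_1=f\circ g$ for an equivariant $g:E\to E'$ covering $\bar g$. By equivariance, the homotopy operator $\mu\mapsto\int_0^1\iota(\partial/\partial t)F^*\mu\,dt$ preserves (\ref{basic}a,\,b). Thus $g^*f^*=\id$ on $\HdR(E/H)$, so that $f^*$ is injective and $g^*$ surjective. The same reasoning applied to $g$ shows that $g^*$ is injective. Hence both are bijective.
\end{proof}

\begin{prop}
	\label{induced}
	Let $L\subset K$ be compact, and $C\supset L$ compact and connected. Let $E'=(C\times K)/L$ be the quotient by the diagonal subgroup, regarded as a principal $K$-bundle over $C/L$ via $[c,k]\cdot a=[c,a\inv k]$. Then $\HdR(E'/H)\cong\HH^\bullet(\LC\oplus\LQ,L)$ as graded algebras.
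\end{prop}

\begin{proof}
	The left action of $C$ on $E'$ commutes with that of $K$. So by \eqref{basic}, $\Omega^\bullet(E'/H)$ is stable under $c^*$ for $c\in C$ and under $\iota(Y_{E'})$ for $Y\in\LC$. Choose a bounded Borel map $Y:C\to\LC$ with $\exp Y(c)=c$. Cartan's formula gives
	\[
		\int_Cc^*\mu\,dc-\mu=dT\mu+Td\mu,
		\qquad
		T\mu=\int_C\int_0^1\iota(Y(c)_{E'})\exp(tY(c))^*\mu\,dt\,dc,
	\]
	where $dc$ is normalized Haar measure. The form $T\mu$ is smooth by differentiation under the integral, and $T$ preserves (\ref{basic}a,\,b). Therefore the inclusion of the subalgebra $\Omega^\bullet(E'/H)^C$ is a quasi-isomorphism.

	By \eqref{basic} again, this subalgebra consists of the $\LH$-horizontal forms on $E'$ that are invariant under the transitive group $C\times K$. Pulling back to $C\times K$ and evaluating at the identity, we identify the invariant forms on $E'$ with the $L$-invariant elements of $\Ex^\bullet((\LC\oplus\LK)/\LL)^*$, and $d$ with the Chevalley--Eilenberg differential. At $[c,k]$, the vector $Z_{E'}$ is the image of the left translate of $(0,-\Ad(k\inv)Z)$. As $\Ad(K)\LH=\LH$, an invariant form is therefore $\LH$-horizontal iff its value at the identity is killed by contraction with $0\oplus\LH$. Such values make up exactly the complex \eqref{relative}.
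\end{proof}

\begin{rema}
	\label{disconnected}
	If $G$ is not connected, then $G^\circ H$ is an open subgroup, and $G/H$ is the diffeological sum of the left translates of $G^\circ H/H\cong G^\circ/(G^\circ\cap H)$. So $\HdR(G/H)$ is a product of copies of $\HdR(G^\circ/(G^\circ\cap H))$, indexed by $G/G^\circ H$.
\end{rema}

\section{Differential forms on the nerve ($H$ arbitrary)}\label{resolution}

Part (a) of the theorem will come from two quasi-isomorphisms with the same target $\sB(H,G)$. The first is the reason for keeping only extendable forms in (\ref{nerve}a); it would be false with all forms \eqref{deRham}. We write $\pr$ for the projection $E\times H^{\times p}\to E$.

\begin{prop}
	\label{descent}
	For every principal $K$-bundle $E\to M$, the sequence
	\begin{equation}
		\label{rows}
		0\to\Omega^\bullet(E/H)\to\sA_0(E)\xrightarrow{\delta}\sA_1(E)\xrightarrow{\delta}\sA_2(E)\to\cdots
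	\end{equation}
	is exact, and $\mu\mapsto(1\otimes\pr^*\mu)_{p\geqslant0}$ is a quasi-isomorphism of differential graded algebras $\Omega^\bullet(E/H)\to\sB(H,E)$.
\end{prop}

\begin{proof}
	Let $D\subset TK$ be the bi-invariant distribution with $D_e=\LH$, and put $D_p=TE\times D^{\times p}$. Along the dense subset $E\times H^{\times p}$ of $E\times K^{\times p}$, this is the tangent bundle of $E\times H^{\times p}$. So a form on $E\times K^{\times p}$ restricts to zero there iff it vanishes on $D_p$ everywhere. Since every section of $\Ex^\bullet D_p^*$ extends to a form, we get
	\begin{equation}
		\label{leafwise}
		\sA_p(E)=\{\text{smooth sections of $\Ex^\bullet D_p^*$ over $E\times K^{\times p}$}\}.
	\end{equation}

	All maps in \eqref{rows} are $C^\infty(M)$-linear. By a partition of unity on $M$, it suffices to prove exactness when $E=U\times K$ with $U$ open in $\RR^m$. Write $x=(u,k_0)$ and use the coordinates $k_j=k_0a_1\cdots a_j$, in which $\partial_i$ deletes $k_i$. Describe a tangent vector by $\dot u$ and the $Z_j=\dot k_jk_j\inv\in\LK$. Then
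	\[
		Z_j-Z_{j-1}=\Ad(k_{j-1})(\dot a_ja_j\inv),
	\]
	so $D_p$ is defined by the condition that all $Z_j$ be congruent modulo $\LH$. Choose a vector space decomposition $\LK=\LM\oplus\LH$. The condition becomes $Z_j=Y+W_j$, with $W_j\in\LH$ and a common $Y\in\LM$. Thus \eqref{leafwise} reads
	\begin{equation}
		\label{trivialized}
		\sA_p(E)=C^\infty\bigl(U\times K^{\times(p+1)},\ \Ex^\bullet(\RR^m\oplus\LM\oplus\LH^{\oplus(p+1)})^*\bigr),
	\end{equation}
	and $\partial_i^*$ is pull-back by the vector bundle map that deletes the pair $(k_i,W_i)$. By \eqref{basic}, the right-hand side of \eqref{trivialized} for $p=-1$ is $\Omega^\bullet(E/H)$, and its inclusion in $\sA_0(E)$ is pull-back by the deletion $\partial_0$ of $(k_0,W_0)$.

	Now let $\sigma$ be the vector bundle map that inserts the pair $(e,0)$ in front of the list of pairs $(k_j,W_j)$, leaving $u,\dot u,Y$ unchanged. Then $\partial_0\sigma=\id$ and $\partial_{i+1}\sigma=\sigma\partial_i$, whence $\sigma^*\delta+\delta\sigma^*=\id$. This proves that \eqref{rows} is exact. (The operator $\sigma^*$ need not commute with $d$, and we do not require it to.)

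	It follows that the inclusion of $\Omega^\bullet(E/H)$ in the total complex of (\ref{nerve}b) is a quasi-isomorphism. If $\mu\in\Omega^\bullet(E/H)$, then $(1\otimes\pr^*\mu)_p$ lies in $\sB(H,E)$, because the face maps of $E\times H^{\times p}$ commute with the projections to $E/H$. Integration over simplices takes this sequence to $(\mu,0,0,\dots)$. As integration is a quasi-isomorphism (\ref{Dupont}c), so is our map.
\end{proof}

Write $\pi$ for the other projection, $E\times H^{\times p}\to H^{\times p}$.

\begin{lemm}
	\label{Kunneth}
	For each $n$, the map $\alpha\otimes\eta\mapsto\pi^*\alpha\wedge\pr^*\eta$ is a quasi-isomorphism $\sA_n\otimes\Omega^\bullet(G)\to\sA_n(G)$.
\end{lemm}

\begin{proof}
	Consider the same map $\sA_n\otimes\Omega^\bullet(V)\to\sA_n(V)$ for $V$ open in $G$. If $V$ is diffeomorphic to a Euclidean space, both sides have the cohomology of $\sA_n$: indeed the Poincar\'e homotopy operator in the variable $V$ commutes with restriction from $V\times K^{\times n}$ to $V\times H^{\times n}$. Also, partitions of unity in that variable give compatible Mayer--Vietoris sequences for both sides. By \eqref{maximal}, $G$ is the product of a compact manifold and a Euclidean space, so it has a finite good cover. The result follows from the five lemma by induction on the size of the cover, as in \cite[\S5]{BT82}.
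\end{proof}

Applied with $H=K=E=G$, \eqref{descent} says that $\sB(G,G)$ has the cohomology of a point. So we can choose $\tau_i\in\sB(G,G)$, of odd degree, with $d\tau_i=\pi^*c_i$. The initial terms $\eta_i=(\tau_i)_0$ are closed forms on $G$, and by \eqref{Borel}
\begin{equation}
	\label{primitive}
	\HdR(G)=\Ex\bigl[[\eta_1],\dots,[\eta_r]\bigr].
\end{equation}
Abbreviate $\Ex[y_1,\dots,y_r]$ to $\Ex[y]$, where $\deg y_i=\deg\tau_i$.

\begin{prop}
	\label{Koszul}
	The morphism of differential graded algebras
	\[
		\Phi:\sB(H)\otimes\Ex[y]\to\sB(H,G),
		\qquad\Phi(\omega)=\pi^*\omega,\quad\Phi(y_i)=\tau_i|_H,
	\]
	where $dy_i=c_i|_H$, is a quasi-isomorphism.
\end{prop}

\begin{proof}
	Truncating sequences after their $n$th term presents the source and target as inverse limits of towers of surjections (\ref{Dupont}a), and $\Phi$ as a morphism of towers. By the five lemma and the Milnor exact sequence \cite[3.5.8]{Wei94}, it is enough to show that $\Phi$ induces quasi-isomorphisms between the successive kernels,
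	\[
		\Phi_n^\circ:\nabla_n^\circ\otimes\sA_n\otimes\Ex[y]\to\nabla_n^\circ\otimes\sA_n(G).
	\]
	Fix $n$, and let $\gamma_i$ and $\theta_i$ be the $n$th terms of $c_i|_H$ and $\tau_i|_H$. Then $\Phi_n^\circ$ is the restriction to differential ideals of the algebra morphism
	\[
		\Phi_n:\nabla_n\otimes\sA_n\otimes\Ex[y]\to\nabla_n\otimes\sA_n(G),
		\qquad dy_i=\gamma_i,\quad\Phi_n(y_i)=\theta_i.
	\]

	Let $j(a)=(e,a)$ be the obvious section of $\pi$. From $d\theta_i=\pi^*\gamma_i$ we get $dj^*\theta_i=\gamma_i$, so the odd elements $z_i=y_i-j^*\theta_i$ are closed. Taking them as new generators makes the source of $\Phi_n^\circ$ a tensor product of complexes $\nabla_n^\circ\otimes\sA_n\otimes\Ex[z]$, with zero differential on $\Ex[z]$.

	Next, evaluate the cocycle $\Phi_n(z_i)=\theta_i-\pi^*j^*\theta_i$ at the vertex $0$ of $\Delta^n$. This vertex is the image of $\epsilon_n\cdots\epsilon_1$, and $\partial_1\cdots\partial_n=\pr$. So by (\ref{nerve}c) the value of $\theta_i$ is $\pr^*\eta_i$. The value of $j^*\theta_i$ is then zero, since $\pr\circ j$ is constant and $\deg\eta_i>0$. Evaluation at a vertex being a quasi-isomorphism (\ref{Dupont}b), we conclude that $\Phi_n(z_i)$ is cohomologous to $1\otimes\pr^*\eta_i$ in $\nabla_n\otimes\sA_n(G)$.

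	The cohomology of this algebra acts on that of its ideal $\nabla_n^\circ\otimes\sA_n(G)$. Hence the map induced by $\Phi_n^\circ$ in cohomology is
	\[
		[\nu]\otimes[\alpha]\otimes z_{i_1}\cdots z_{i_k}\longmapsto
		[\nu]\otimes[\pi^*\alpha\wedge\pr^*(\eta_{i_1}\wedge\dots\wedge\eta_{i_k})],
	\]
	which is bijective by \eqref{primitive} and \eqref{Kunneth}.
\end{proof}

\section{End of proofs}\label{proofs}

\begin{proof}[Proof of \eqref{main}]
	(a) By \eqref{descent} for the bundle $G\to G/K$ and by \eqref{Koszul}, we have quasi-isomorphisms of differential graded algebras
	\begin{equation}
		\label{zigzag}
		\Omega^\bullet(G/H)\longrightarrow\sB(H,G)\longleftarrow\sB(H)\otimes\Ex[y].
	\end{equation}

	(b) With $E'$ as in \eqref{induced}, the formula $f[c,k]=ck\inv$ defines a $K$-equivariant map $E'\to G$, which covers the composition
	\begin{equation}
		\label{retraction}
		C/L\longrightarrow G/L\longrightarrow G/K.
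	\end{equation}
	By \eqref{maximal}, $G/L$ is the product of $C/L$ with a Euclidean space, and the second arrow is a fiber bundle with Euclidean fiber $K/L$. So \eqref{retraction} is a weak equivalence of manifolds, hence a homotopy equivalence. Now apply \eqref{homotopy} and \eqref{induced}.

	(c) Put $\Gamma=K/K^\circ$ and $H_1=H\cap K^\circ$. As $K^\circ$ is open in $K$, the subgroup $H_1$ has closure $K^\circ$ and Lie algebra $\LH$. So by (b), the complex $N^\bullet=\Omega^\bullet(G/H_1)$ has cohomology $\HH^\bullet(\LC\oplus\LQ,L)$. By \eqref{basic}, right translations make it a complex of $\Gamma$-modules, whose invariants are $\Omega^\bullet(G/H)$.

	Since $G/K^\circ\to G/K$ is a Galois covering with group $\Gamma$, there is $\phi\in C^\infty(G/K^\circ)=N^0$ whose translates $\gamma\phi$ form a locally finite partition of unity. On homogeneous cochains of $\Gamma$ with values in $N^q$, the operator
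	\[
		(s\psi)(\gamma_1,\dots,\gamma_p)=\sum_{\gamma\in\Gamma}(\gamma\phi)\,\psi(\gamma,\gamma_1,\dots,\gamma_p)
	\]
	is a contracting homotopy in positive degrees. Thus $\HH^p(\Gamma;N^q)=0$ for $p>0$, and the double complex of cochains of $\Gamma$ with values in $N^\bullet$ has total cohomology $\HdR(G/H)$. Its other spectral sequence is the one claimed.
\end{proof}

\begin{proof}[Proof of \eqref{corollary}]
	(a) Here $K=G$ and $L=C$. The subalgebra $0\oplus\LQ$ is an invariant complement to $\LL$ in $\LC\oplus\LQ$, so restriction to it identifies \eqref{relative} with $(\Ex^\bullet\LQ^*)^C$. As $C$ is compact, the cohomology is $\HH^\bullet(\LQ)^C$. This is all of $\HH^\bullet(\LQ)$, because $C$ is connected and $\LC$ acts by inner derivations.

	(b,\,c) Suppose first that
	\begin{equation}
		\label{sum}
		\LK=\LL+\LH.
	\end{equation}
	Then the $L$-equivariant map $\LC\oplus0\to(\LC\oplus\LQ)/\LL$ is onto. Its kernel is $\LL\cap\LH$, which equals $\LC\cap\LH$ because $C\cap K=L$ by maximality. So restriction to $\LC\oplus0$ identifies \eqref{relative} with the $L$-invariant part of the relative complex of $(\LC,\LC\cap\LH)$, and
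	\begin{equation}
		\label{reduced}
		\HdR(G/H)\cong\HH^\bullet(\LC,\LC\cap\LH)^L.
	\end{equation}
	Each $Z\in\LL$ normalizes $\LC\cap\LH$, so $\iota(Z)$ preserves that relative complex. By Cartan's formula, $L^\circ$ therefore acts trivially on its cohomology.

	In case (b) we have $L=K$, so \eqref{sum} holds and $\LH\subset\LC$. Moreover $H$ and $K$ have the same invariants, by continuity. So \eqref{reduced} is the assertion.

	In case (c), $K$ and hence $L$ are connected, and only \eqref{sum} remains to be checked. It goes back to Mal'cev \cite{Mal45}; here is a short argument. Since $[\LH,\LK]\subset\LH$, the D-connected group $H$ acts trivially on $\LQ$. Hence so does $K$, and $[\LK,\LK]\subset\LH$. Any $\lambda\in\LK^*$ vanishing on $\LL+\LH$ thus defines a closed left-invariant $1$-form on $K$. It vanishes on the deformation retract $L$, so it is $d\chi$ for some function $\chi$. This function is constant on $H$, hence on $K$, and so $\lambda=0$.

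	(d) As $G$ is contractible, $r=0$. As $\LH=0$, \eqref{leafwise} gives $\sA_p=C^\infty(K^{\times p})$, with $\delta$ the coboundary of smooth group cohomology. Now apply (\ref{main}a) and (\ref{Dupont}c).
\end{proof}

\section{Examples}\label{examples}

\begin{exam}
	\label{Lin}
	Let $H$ be D-connected and $G/K$ compact. Then \eqref{retraction} is a homotopy equivalence of closed manifolds, which must have equal dimensions. With \eqref{sum} this gives $\LG=\LC+\LH$, so $\LG/\LH=\LC/(\LC\cap\LH)$. If $\LH$ is an ideal of $\LG$, (\ref{corollary}c) thus becomes $\HH^\bullet(\LG/\LH)$.

	If instead $\LG$ is of compact type, then $\LG=\LC\oplus\mathfrak z$ with $\mathfrak z$ central, and the relative complex of $(\LG,\LH)$ is the $\LH$-invariant part of that of $(\LC,\LC\cap\LH)$. The action of $\LH$ on the latter is orthogonal, hence completely reducible. It is trivial in cohomology, because $Z\in\LH$ acts as its component in $\LC$, which normalizes $\LC\cap\LH$. So (\ref{corollary}c) becomes $\HH^\bullet(\LG,\LH)$. These are the two theorems of \cite{Lin26a} quoted in the Introduction.
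\end{exam}

\begin{exam}
	For a D-connected case outside those theorems, take $G=\SL_3(\mathbf C)$ and
	\[
		H=\bigl\{\operatorname{diag}(e^{it},e^{i\alpha t},e^{-i(1+\alpha)t}):t\in\RR\bigr\}
		\qquad(\alpha\in\RR\smallsetminus\QQ).
	\]
	We get $\HH^\bullet(\mathfrak{su}_3,\LH)$. By Cartan's theorem for reductive pairs \cite[Chap.~X]{GHV76}, this is the cohomology of $\RR[u]\otimes\Ex[y,y']$, where $\deg u=2$, $dy=u^2$ and $dy'\in\RR u^3$. So $G/H$ has the de Rham cohomology of $S^2\times S^5$.
\end{exam}

\begin{exam}
	\label{only_compact}
	\emph{We have $\HdR(G/H)\cong\HH^\bullet(\LG,\LH)^H$ for all subgroups $H$ iff $G$ is compact.} Sufficiency is (\ref{corollary}b). If $G$ is not compact, take for $H$ a maximal compact subgroup $C$. Then $G/C$ is contractible, whereas $\HH^\bullet(\LG,\LC)$ has a nonzero class of positive degree. Indeed, if $\tr\circ\ad\neq0$, this linear form gives one. Otherwise an invariant volume element $v$ on $\LG/\LC$ does: every relative cochain of one degree less is $\iota(Z)v$ with $Z\in\LG$ centralizing $\LC$, and $d\iota(Z)v=-\tr(\ad Z)v=0$.
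\end{exam}

\begin{exam}
	\label{Euclid}
	Let $G=\SO_3(\RR)\ltimes\RR^3$ and $H=\SO_2(\QQ)\ltimes\QQ^3$. Then $\LH=0$, $K=\SO_2(\RR)\ltimes\RR^3$ and $G/K=S^2$. Let $a_1,a_2,a_3$ and $b,v_1,v_2,v_3$ be the standard bases of $\LC^*=\mathfrak{so}_3^*$ and $\LK^*$, and put
	\[
		t=a_3-b,\quad\alpha=a_1a_2,\quad\nu=v_1v_2,\quad
		\beta=a_1v_1+a_2v_2,\quad\beta'=a_1v_2-a_2v_1.
	\]
	The complex \eqref{relative} is $\Ex[t,v_3]\otimes\operatorname{span}(1,\alpha,\nu,\alpha\nu,\beta,\beta')$, with
	\[
		dt=-\alpha,\qquad d\beta=-t\beta',\qquad d\beta'=t\beta,\qquad dv_3=d\nu=0.
	\]
	Its cohomology has as a basis the eight square-free monomials in $v_3$, $\nu$ and $t\alpha$. So the Poincar\'e polynomial of $G/H$ is $(1+x)(1+x^2)(1+x^3)$. On the other hand $\HH^1(\LG,\LH)=0$, as $\LG$ is perfect. In particular \cite[Theorem 1.5]{Lin26a} does not extend from D-connected subgroups to subgroups with connected closure.
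\end{exam}

\begin{exam}
	\label{free}
	Let $G=\SL_2(\RR)$, and let $H$ be a free subgroup of infinite rank in $\SL_2(\ZZ)$. The edge map of (\ref{main}c) embeds $\operatorname{Hom}(H,\RR)$ in $\HH^1_{\mathrm{dR}}(G/H)$, which is therefore infinite-dimensional.
\end{exam}

\begin{exam}
	A Lie algebra formula may still hold when $K/K^\circ$ is infinite. \emph{If $G$ is simply connected nilpotent, $H$ is any subgroup, and $S$ is the smallest closed connected subgroup containing $H$, then $\LH$ is an ideal of $\LS$ and}
	\[
		\HdR(G/H)\cong\HH^\bullet(\LS/\LH).
	\]
	Indeed, $S$ is the Zariski closure of $K$ and $S/K$ is compact \cite[Chap.~II]{Rag72}. So $S$ normalizes $\LH$ and $\LK$, and $K/K^\circ$ is a lattice in $S/K^\circ$. As $G/S$ is Euclidean, $S/K\to G/K$ is a homotopy equivalence, and \eqref{homotopy} lets us assume $G=S$. In a right-invariant frame, \eqref{basic} then identifies $\Omega^\bullet(S/H)$ with the Chevalley--Eilenberg complex of $\LS/\LH$ with coefficients in $F=C^\infty(S/K)$, on which $\LQ$ acts trivially. Nomizu's theorem \cite{Nom54}, that invariant forms compute the cohomology of a compact nilmanifold, says that $\HH^\bullet(\LS/\LK;F/\RR)=0$. The $\LS/\LK$-module $\HH^\bullet(\LQ)$ has a finite filtration with trivial quotients, so also $\HH^\bullet(\LS/\LK;\HH^\bullet(\LQ)\otimes F/\RR)=0$. The Hochschild--Serre spectral sequence now gives $\HH^\bullet(\LS/\LH;F/\RR)=0$, whence the claim.
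\end{exam}

\begin{exam}
	\label{deRham}
	Finally, (\ref{main}a) tells when de Rham's theorem holds for $G/H$, in the following sense. Define $\sB'(H)$ and $\sB'(H,G)$ as in \eqref{nerve}, but using all forms on $H^{\times p}$ and $G\times H^{\times p}$. By the simplicial de Rham theorem \cite{BSS76,Dup78}, they compute the real cohomology of $BH$ and of the homotopy quotient $G\times_HEH$. The inclusions $\sB\subset\sB'$ and \eqref{descent} thus give maps
	\[
		\HdR(G/H)\to\HH^\bullet(G\times_HEH;\RR),
		\qquad
		\HH^\bullet(\sB(H))\to\HH^\bullet(BH;\RR).
	\]
	\emph{The first is bijective iff the second is.} To see this, note that the proofs of \eqref{Kunneth} and \eqref{Koszul} apply unchanged to $\sB'$. So, putting $N=\sB'(H)/\sB(H)$, we must show that $N\otimes\Ex[y]$ is acyclic iff $N$ is. The finite filtration by word length in the $y_i$ has a spectral sequence starting with $\HH^\bullet(N)\otimes\Ex[y]$. If $\HH^\bullet(N)=0$ we are done. If not, its part of lowest degree survives, because differentials lower word length and all terms of smaller total degree vanish.

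	For D-discrete $H$, the condition is that restriction $\HH^\bullet_{\mathrm{sm}}(K;\RR)\to\HH^\bullet(H;\RR)$ be bijective. For $H$ dense and proper in $\RR$ this is the map $\Ex^\bullet\RR^*\to\operatorname{Hom}_\ZZ(\Ex^\bullet H,\RR)$. It is bijective when $H$ has rank one, as $\QQ$ does, but not when $H=\ZZ+\alpha\ZZ$. The latter is the discrepancy discussed in \cite[\S5]{CZ}.
\end{exam}

\appendix
\section{Some properties of subgroups and nerves}\label{known}

\begin{prop}
	\label{Bourbaki}
	Every subgroup $H$ of a Lie group $G$ is a Lie group, possibly with uncountably many components, with Lie algebra \eqref{subalgebra}. Its inclusion is an immersion, and a smooth map into $G$ with values in $H$ is smooth into $H$. The closure $K$ satisfies $\Ad(K)\LH=\LH$.
\end{prop}

\begin{proof}[References]
	See \cite[III.4.5, Prop.~9]{Bou72}, and the discussion in \cite[Appendix A]{CZ}. The last assertion holds because the normalizer of $\LH$ is closed and contains $H$.
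\end{proof}

\begin{prop}
	\label{maximal}
	In a Lie group $K$ with finitely many components, every compact subgroup lies in a maximal one. If $L$ is maximal compact, there is a right $L$-equivariant diffeomorphism $K\cong\RR^n\times L$ taking $L$ to $\{0\}\times L$.
\end{prop}

\begin{proof}[References]
	This is the theorem of Cartan, Mal'cev, Iwasawa and Mostow; see \cite[XV.3.1]{Hoc65}.
\end{proof}

\begin{prop}
	\label{Dupont}
	Let $A_0,A_1,\dots$ be nonnegatively graded real cochain complexes, with maps $\partial_i^*:A_{p-1}\to A_p$ satisfying the coface identities. Define $\Thom(A)$ by the recipe \textup{(\ref{nerve}c)}, and $\Thom_n(A)$ likewise using sequences $(\omega_0,\dots,\omega_n)$, with $\Thom_{-1}(A)=0$.
	\begin{enumerate}
		\item
		$\Thom(A)=\varprojlim\Thom_n(A)$, and $\Thom_n(A)\to\Thom_{n-1}(A)$ is onto with kernel $\nabla_n^\circ\otimes A_n$.
		\item
		Evaluation at a vertex, $\nabla_n\otimes A_n\to A_n$, is a quasi-isomorphism.
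		\item
		The map $(\omega_p)\mapsto(\int_{\Delta^p}\omega_p)$ is a quasi-isomorphism from $\Thom(A)$ to the total complex of $A$.
	\end{enumerate}
\end{prop}

\begin{proof}[References]
	Surjectivity in (a) is the fact that compatible polynomial forms on the faces of a simplex extend to the simplex, and (b) is the polynomial Poincar\'e lemma: see \cite[\S10]{FHT01}. Part (c) is Dupont's theorem \cite[Chap.~6]{Dup78}, in the algebraic form of \cite[\S\S2--3]{Nav87}.
\end{proof}

\begin{prop}
	\label{Borel}
	Let $G$ be a connected Lie group. Then $\HH^\bullet(\sB(G))\cong\HH^\bullet(BG;\RR)$ is a polynomial algebra on finitely many generators of positive even degrees. If $c_1,\dots,c_r$ represent such generators and $d\tau_i=\pi^*c_i$ in $\sB(G,G)$, then $\HdR(G)$ is the exterior algebra on the classes of the forms $(\tau_i)_0$.
\end{prop}

\begin{proof}[References]
	The geometric realization of the maps $\pi:G\times G^{\times p}\to G^{\times p}$ is the universal bundle $EG\to BG$, and the term $p=0$ is its fiber over the base point. The simplicial de Rham isomorphism is natural and multiplicative \cite[Chaps.~5--6]{Dup78}, so $[(\tau_i)_0]$ is the cohomology suspension of $[c_i]$. As suspension kills decomposable classes, the choice of generators does not matter. The statement is then Borel's transgression theorem \cite[\S19]{Bor53} for a maximal compact subgroup, to which $G$ is homotopy equivalent by \eqref{maximal}.
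\end{proof}

\begin{thebibliography}{HMS11}

\bibitem[Bor53]{Bor53}
A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem[BSS76]{BSS76}
R.~Bott, H.~Shulman, and J.~Stasheff, \emph{On the de Rham theory of certain classifying spaces}, Adv. Math. \textbf{20} (1976), 43--56.

\bibitem[BT82]{BT82}
R.~Bott and L.~W.~Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[Bou72]{Bou72}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}, Hermann, 1972.

\bibitem[Car51]{Car51}
H.~Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie (Bruxelles, 1950), Thone, 1951, pp.~57--71.

\bibitem[CE48]{CE48}
C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

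\bibitem[CZ24]{CZ}
B.~Clark and F.~Ziegler, \emph{The de Rham cohomology of a Lie group modulo a dense subgroup}, arXiv:2407.07381 (version of December 2025).

\bibitem[Dup78]{Dup78}
J.~L.~Dupont, \emph{Curvature and characteristic classes}, Lecture Notes in Math. 640, Springer, 1978.

\bibitem[Est53]{Est53}
W.~T.~van Est, \emph{Group cohomology and Lie algebra cohomology in Lie groups I, II}, Indag. Math. \textbf{15} (1953), 484--504.

\bibitem[FHT01]{FHT01}
Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem[GHV76]{GHV76}
W.~Greub, S.~Halperin, and R.~Vanstone, \emph{Connections, curvature, and cohomology}, vol.~III, Academic Press, 1976.

\bibitem[HMS11]{HMS11}
G.~Hector, E.~Mac\'{\i}as-Virg\'os, and E.~Sanmart\'{\i}n-Carb\'on, \emph{De Rham cohomology of diffeological spaces and foliations}, Indag. Math. \textbf{21} (2011), 212--220.

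\bibitem[Hoc65]{Hoc65}
G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem[Igl13]{Igl13}
P.~Iglesias-Zemmour, \emph{Diffeology}, Amer. Math. Soc., 2013.

\bibitem[Lin26a]{Lin26a}
Y.~Lin, \emph{A transverse averaging operator and the cohomology of homogeneous quotients by non-closed subgroups}, arXiv:2604.17619.

\bibitem[Lin26b]{Lin26b}
Y.~Lin, \emph{Descent of basic forms to quotients by locally free Lie group actions}, arXiv:2605.01891.

\bibitem[Mal45]{Mal45}
A.~Mal'cev, \emph{On the theory of the Lie groups in the large}, Mat. Sbornik \textbf{16} (1945), 163--190.

\bibitem[Mos55]{Mos55}
G.~D.~Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. \textbf{77} (1955), 247--278.

\bibitem[Mos76]{Mos76}
M.~A.~Mostow, \emph{Continuous cohomology of spaces with two topologies}, Mem. Amer. Math. Soc. no.~175, 1976.

\bibitem[Nav87]{Nav87}
V.~Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. \textbf{90} (1987), 11--76.

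\bibitem[Nom54]{Nom54}
K.~Nomizu, \emph{On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954), 531--538.

\bibitem[Rag72]{Rag72}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Wei94]{Wei94}
C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
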